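# The endpoint radial and spherically averaged Strichartz estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $d\ge2$ and $a>0$, $a\ne1$, we determine all exponents $2\le q,p,s\le\infty$ for which $e^{itD^a}P_0$ maps $L^2(\mathbb R^d)$ into $L^q_t\mathcal L^p_rL^s_\omega$. In particular, the spherically averaged Strichartz estimate holds at the endpoint $(q,p)=(2,\frac{4d-2}{2d-3})$, which was open even for radial solutions of the Schrödinger equation. The proof combines a refined estimate on each dyadic annulus with the Carleson embedding theorem in the time variable.

## 1. Introduction

Throughout, $d\ge2$, $a>0$, $a\neq1$, and $D=\sqrt{-\Delta}$. Fix a real $\chi\in C_c^\infty((\frac12,2))$ with $\chi=1$ near $1$ and $\sum_k\chi(2^{-k}\cdot)=1$ on $(0,\infty)$. Put $P_k=\chi(2^{-k}D)$ and
$$
\sigma_p=\frac12-\frac1p,\qquad 
\|F\|_{\mathcal L^p_rL^s_\omega}=\big\|\,\|F(r\omega)\|_{L^s(\mathbb S^{d-1})}\big\|_{L^p(r^{d-1}dr)} .
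$$
We study the estimate
$$
\|e^{itD^a}P_0f\|_{L^q_t\mathcal L^p_rL^s_\omega}\lesssim\|f\|_{L^2},\qquad 2\le q,p,s\le\infty. \tag{1.1}
$$

### Previous results

For $s=p$, (1.1) is the classical Strichartz estimate. It holds if $2/q\le d\sigma_p$ and $(d,q,p)\ne(2,2,\infty)$, by Keel and Tao [KT].

For radial $f$, the work of Shao [Sh], Guo and Wang [GW], Ke [K], and Cho and Lee [CL] gives (1.1) when
$$
\frac1q\le\Big(d-\frac12\Big)\sigma_p, \tag{1.2}
$$
except at the endpoint $(q,p)=(2,p_*)$, where $p_*=\frac{4d-2}{2d-3}$. Condition (1.2) is necessary. The endpoint is stated as open in [CL, G, GLNY], and it is still excluded in the recent paper [JXZ].

For general $f$ and $s=2$, Guo, Lee, Nakanishi and Wang [GLNW] proved (1.1) for $1/q<(d-1)\sigma_p$. For $a<1$ I know of no better result beyond the classical range. For $a>1$, Guo [G, Theorem 1.1] obtained (1.2) with two exceptions: the point $(2,p_*)$ when $d\ge3$, and the whole critical line (apart from $(\infty,2)$) when $d=2$. The introduction of [GLNY] quotes the critical line with $q>2$ also for $d=2$, but the theorem in [G] does not include it.

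For $s>2$, Guo [G] found the Knapp condition in (1.3) below, and reached it at $q=2$, $a>1$ with an $\varepsilon$ loss in $s$. Schippa [Sc] deduced from [G] Strichartz estimates with angular regularity. They are sharp when $d\ge3$ and $q>2$, and lose $\varepsilon$ otherwise.

### New results

**Theorem 1.** *Let $2\le q,p,s\le\infty$. Then (1.1) holds if and only if*
$$
s\le p,\qquad \frac2q\le(2d-1)\sigma_p-(d-1)\sigma_s,\qquad (d,q,p,s)\ne(2,2,\infty,\infty). \tag{1.3}
$$
*In particular, for $s=2$ it holds on the whole closed range (1.2), including $(2,p_*)$.*

Theorem 1 adds the following cases to [G]:

1. the endpoint $(2,p_*)$ in every dimension, which is new even for radial data and $a=2$;
2. the critical line for $d=2$;
3. the full range for $0<a<1$;
4. the critical angular exponent $s$, with no loss.

At $q=2$ we prove more: the norms on dyadic annuli are square summable. Let $\mathcal R=\{1,4,16,\dots\}$, let $\mathbf 1_R$ be the indicator of $\{R\le|x|<4R\}$, and set
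$$
\alpha(p,s)=\tfrac12\big[(2d-1)\sigma_p-(d-1)\sigma_s-1\big].
$$

**Theorem 2.** *Let $2<p<\infty$. Suppose that either $s=2$, or $2<s<p$ and $d\sigma_p<1$. Then*
$$
\sum_{R\in\mathcal R}R^{2\alpha(p,s)}\,\|\mathbf 1_R\,e^{itD^a}P_0f\|^2_{L^2_t\mathcal L^p_rL^s_\omega}\lesssim\|f\|_2^2 .
$$

**Corollary 3.** *(i) If (1.3) holds and $p<\infty$, then*
$$\|e^{itD^a}f\|_{L^q_t\mathcal L^p_rL^s_\omega}\lesssim\|f\|_{\dot H^{d\sigma_p-a/q}}.$$

*(ii) Let $\Lambda_\omega=(1-\Delta_{\mathbb S^{d-1}})^{1/2}$. If $q\ge2$ and $d\sigma_p<2/q\le(2d-1)\sigma_p$, then*
$$
\|e^{itD^a}f\|_{L^q_tL^p_x}\lesssim\|\Lambda_\omega^{2/q-d\sigma_p}f\|_{\dot H^{d\sigma_p-a/q}} .
$$

For example, $\|e^{it\Delta}f\|_{L^2_tL^{10/3}_x}\lesssim\|f\|_{\dot H^{-2/5}}$ for radial $f$ on $\mathbb R^3$. The angular regularity in (ii) is exactly the amount shown to be necessary in [Sc].

### Method

Each spherical harmonic component of the solution is determined by a function $g$ of time. At the endpoint, each dyadic annulus contributes $O(\|g\|_2)$, and the difficulty is to sum these contributions. We show that on the annulus of radius $R$, the norm $\|g\|_2$ can be replaced by a smaller norm which measures the concentration of $g$ on time intervals of length $\sqrt R$. The squares of these smaller norms are summable in $R$.

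Several ingredients are borrowed. The reduction to Bessel functions and the dyadic decomposition at the turning point follow [GLNW, G]. The squaring in Lemma 6 is the classical $L^4$ argument of Fefferman, Carleson–Sjölin and Hörmander. Using it to refine an $L^2$ bound is in the spirit of the refined Strichartz estimates of Bourgain and Moyua–Vargas–Vega.

We use complex interpolation of weighted mixed-norm Lebesgue spaces freely [BP, BL]. Implicit constants never depend on the scale $R$ or the Bessel order $\nu$.

## 2. A square-sum inequality on the line

Let $\mathcal D_\ell$ be the set of dyadic intervals of length $\ell$. For $R\in\mathcal R$ and $1\le\beta,\gamma<\infty$, define
$$
\|g\|_{X_R^{\beta,\gamma}}^2=\sum_{I\in\mathcal D_R}\Big(\sum_{J\in\mathcal D_{\sqrt R},\ J\subset I}\big(|J|^{\frac12-\frac1\beta}\|g\|_{L^\beta(J)}\big)^\gamma\Big)^{2/\gamma}.
$$
Thus $X_R^{2,2}=L^2(\mathbb R)$. These are $\ell^2\ell^\gamma L^\beta$ norms, and the exponent of $|J|$ is affine in $1/\beta$. They therefore interpolate in $(1/\beta,1/\gamma)$, uniformly in $R$.

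**Lemma 4.** *If $1\le\beta<2<\gamma<\infty$, then $\sum_{R\in\mathcal R}\|g\|_{X_R^{\beta,\gamma}}^2\lesssim\|g\|_2^2$.*

*Proof.* Let $1/m=1-2/\gamma$. For each $R$ and $I\in\mathcal D_R$, use the duality of $\ell^{\gamma/2}$ and $\ell^m$ in the inner sum. This gives numbers $w_J\ge0$ with $\sum_{J\in \mathcal D_{\sqrt R},\,J\subset I}w_J^m\le1$ such that
$$
\sum_R\|g\|_{X_R^{\beta,\gamma}}^2=\sum_{|J|\ge1}w_J|J|\Big(\frac1{|J|}\int_J|g|^\beta\Big)^{2/\beta}.
$$
Each dyadic $J$ with $|J|\ge1$ occurs exactly once.

Fix a dyadic interval $K$ and a dyadic length $1\le\ell\le|K|$. Split $K$ into dyadic intervals of length $\min(|K|,\ell^2)$. Each of them lies in a single $I\in\mathcal D_{\ell^2}$ and contains $n=\min(|K|/\ell,\ell)$ intervals of $\mathcal D_\ell$. By Hölder's inequality, the average of $w_J$ over these $n$ intervals is at most $n^{-1/m}$. Hence
$$
\sum_{J\subset K}w_J|J|\le|K|\sum_{\substack{1\le\ell\le|K|\\ \ell\text{ dyadic}}}\Big(\ell^{-1/m}+(\ell/|K|)^{1/m}\Big)\lesssim|K|.
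$$

The dyadic Carleson embedding theorem states that if $c_J\ge0$ and $\sum_{J\subset K}c_J\lesssim|K|$ for all dyadic $K$, then $\sum_Jc_J(|J|^{-1}\int_J|h|)^u\lesssim\|h\|_u^u$ for $1<u<\infty$. Apply it with $c_J=w_J|J|$, $h=|g|^\beta$ and $u=2/\beta$. ∎

## 3. A refined estimate at one scale

We first record a standard kernel bound.

**Lemma 5.** *Let $\delta,\mu>0$ and $L\ge0$. Let $B\in C_c^2(\mathbb R)$ be supported in an interval of length $O(\delta)$. Suppose that $\Phi$ is real and smooth on that interval, and that there*
$$
|B^{(j)}|\lesssim\delta^{-j}\ \ (0\le j\le2),\qquad|\Phi^{(j)}|\lesssim L\delta^{1-j}\ \ (1\le j\le3),\qquad|\Phi''|\gtrsim\mu L .
$$
*Then, for a large constant $C_1$, the function $K(t)=\int e^{it\tau+i\Phi(\tau)}B(\tau)\,d\tau$ satisfies*
$$
|K(t)|\lesssim(\mu L)^{-1/2}\ \text{ if }|t|\le C_1L,\qquad|K(t)|\lesssim\delta(1+\delta|t|)^{-2}\ \text{ if }|t|>C_1L .
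$$
*For fixed $\delta$, $\mu$ and implicit constants, all such $K$ with $L\le L_0$ have a common majorant with integral $O(1+(L_0/\mu)^{1/2})$.*

*Proof.* The first bound is van der Corput's lemma, since $\|B'\|_1\lesssim1$. If $|t|>C_1L$, the phase has first derivative of size at least $|t|/2$, and its $j$th derivative is $O(|t|\delta^{1-j})$. Two integrations by parts and the trivial bound $O(\delta)$ give the second bound. A common majorant is a constant times $(\mu|t|)^{-1/2}1_{|t|\le C_1L_0}+\delta(1+\delta|t|)^{-2}$. ∎

We combine this lemma with the $TT^*$ argument. If $TT^*$ has kernel $K(t-t',r,r')$, then Young's inequality gives
$$
\|T\|_{L^2\to L^2_tL^\infty_r}^2\le\int\sup_{r,r'}|K(t,r,r')|\,dt. \tag{3.1}
$$

Fix a compact interval $\Omega$ and put $\Pi=[\frac12,8]\times\Omega$. Let $\phi(y,\tau)$ be real and smooth on $\Pi$, and let $A\in C_c^\infty(\operatorname{int}\Pi)$. Assume
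$$
\|\phi\|_{C^5}+\|A\|_{C^5}\le M,\qquad|\partial_\tau^2\phi|\ge M^{-1},\qquad|\partial_y\partial_\tau^2\phi|\ge M^{-1}\quad\text{on }\Pi. \tag{3.2}
$$
For $R\in\mathcal R$ set
$$
T_Rg(t,r)=\int e^{it\tau+iR\phi(r/R,\tau)}A(r/R,\tau)\,\hat g(\tau)\,d\tau .
$$
Constants in this section depend only on $\Omega$, $M$ and the exponents.

**Lemma 6.** *We have*
$$\|T_Rg\|_{L^4_{t,r}}\lesssim R^{1/8}\Big(\sum_{J\in\mathcal D_{\sqrt R}}\|g\|_{L^2(J)}^3\Big)^{1/3}.$$

*Proof.* By density we may take $g$ Schwartz. Square $T_Rg$ and write the two frequencies as $\eta\pm z$. This gives
$$
(T_Rg)^2(t,Ry)=2\int e^{2it\eta}\,S_\eta H_\eta(y)\,d\eta,\qquad H_\eta(z)=\hat g(\eta+z)\hat g(\eta-z),
$$
where $S_\eta H(y)=\int e^{iR\Psi(y,z)}B(y,z)H(z)\,dz$ and
$$
\Psi=\phi(y,\eta+z)+\phi(y,\eta-z),\qquad B=A(y,\eta+z)A(y,\eta-z).
$$
Here $z$ ranges over the symmetric interval on which $\eta\pm z\in\Omega$. By Plancherel's theorem in $t$,
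$$
\|T_Rg\|_4^4\lesssim R\int\|S_\eta H_\eta\|_{L^2_y}^2\,d\eta. \tag{3.3}
$$
Let $\Lambda=(1-R^{-1}\partial_z^2)^{1/2}$. We claim that, uniformly in $\eta$,
$$
\|S_\eta H\|_2\lesssim R^{-1/4}\|\Lambda^{-3/8}H\|_2. \tag{3.4}
$$

To prove this, write
$$
\partial_z\Psi=z\,\Gamma(y,z),\qquad\Gamma(y,z)=\int_{-1}^1\partial_\tau^2\phi(y,\eta+uz)\,du .
$$
By (3.2), $\partial_y\Gamma$ has constant sign, $|\partial_y\Gamma|\sim1$, and $|\partial_y^k\Gamma|\lesssim1$ for $k\le3$.

Take a smooth dyadic partition of unity in $z$. It has one cutoff $\zeta$ supported in $|z|\lesssim\lambda=R^{-1/2}$, to which we assign $j=0$. For each $j\ge1$ and each sign it has one cutoff $\zeta$ supported in $\pm z\sim\lambda=2^jR^{-1/2}$. In all cases $|\zeta'|\lesssim\lambda^{-1}$.

Let $\tilde B$ be any amplitude supported in $\operatorname{supp}B\cap\{z\in\operatorname{supp}\zeta\}$, with $|\partial_y^k\tilde B|\lesssim1$ for $k\le2$. The operator $\tilde S$ with phase $R\Psi$ and amplitude $\tilde B$ satisfies
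$$
\|\tilde S\|_{L^2\to L^2}\lesssim(R\lambda)^{-1/2}=2^{-j/2}R^{-1/4}. \tag{3.5}
$$
For $j=0$ this follows from the Hilbert–Schmidt norm. For $j\ge1$, the difference
$$\Psi(y,z)-\Psi(y,z')=\int_{z'}^zu\,\Gamma(y,u)\,du$$
has first $y$-derivative of size $\sim\lambda|z-z'|$, and its next two $y$-derivatives are $O(\lambda|z-z'|)$. Two integrations by parts in $y$ bound the kernel of $\tilde S^*\tilde S$ by $C(1+R\lambda|z-z'|)^{-2}$. Schur's test gives (3.5).

Now let $F\in L^2_y$ and $h=\zeta\,S_\eta^*F$. Differentiating $h$ in $z$ replaces the amplitude $\zeta\bar B$ by $-iRz\Gamma\zeta\bar B+\partial_z(\zeta\bar B)$. This function and its first two $y$-derivatives are $O(R\lambda)$, because $1+\lambda^{-1}\lesssim R\lambda$. Thus (3.5) gives
$$
\|h\|_2\lesssim2^{-j/2}R^{-1/4}\|F\|_2,\qquad\|\Lambda h\|_2\lesssim2^{j/2}R^{-1/4}\|F\|_2 .
$$
Consequently
$$\|\Lambda^{3/8}h\|_2\le\|h\|_2^{5/8}\|\Lambda h\|_2^{3/8}\lesssim2^{-j/8}R^{-1/4}\|F\|_2.$$
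Summing over the partition and taking adjoints proves (3.4).

Next,
$$H_\eta(z)=\iint e^{-i\eta(t_1+t_2)-iz(t_1-t_2)}g(t_1)g(t_2)\,dt_1dt_2.$$
Therefore (3.3), (3.4) and Plancherel's theorem in $(\eta,z)$ give
$$
\|T_Rg\|_4^4\lesssim R^{1/2}\iint\Big(1+\frac{|t_1-t_2|}{\sqrt R}\Big)^{-3/4}|g(t_1)|^2|g(t_2)|^2\,dt_1dt_2 .
$$
Let $c_n=\int_{n\sqrt R}^{(n+1)\sqrt R}|g|^2$. The sequence $(1+|n|)^{-3/4}$ belongs to $\ell^{3/2}$, so Young's inequality bounds the double integral by $C\|c\|_{\ell^{3/2}}^2$. This is the assertion. ∎

**Proposition 7.** *For each $2<p<\infty$ there are $1<\beta<2<\gamma<\infty$, depending only on $p$, such that*
$$
\|T_Rg\|_{L^2_tL^p_r}\lesssim R^{(1-\sigma_p)/2}\|g\|_{X_R^{\beta,\gamma}}. \tag{3.6}
$$

*Proof.* We prove (3.6) for four triples $(p,\beta,\gamma)$ and interpolate.

*The triple $(2,2,2)$.* This is Plancherel's theorem in $t$.

*The triple $(\infty,2,2)$.* The kernel of $T_RT_R^*$ has the form in Lemma 5, with $\Phi=R\phi(r/R,\cdot)-R\phi(r'/R,\cdot)$, $\delta=\mu=1$ and $L=|r-r'|\le8R$. By (3.1), $\|T_R\|_{L^2\to L^2_tL^\infty_r}\lesssim R^{1/4}$.

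*The triple $(\infty,1,1)$.* Write $T_Rg(\cdot,r)=k_r*g$. Lemma 5 with $\Phi=R\phi(r/R,\cdot)$, $\delta=\mu=1$ and $L=R$ gives
$$
|k_r(t)|\lesssim R^{-1/2}1_{|t|\le C_1R}+|t|^{-2}1_{|t|>C_1R}. \tag{3.7}
$$
In particular $|k_r(t)|\lesssim R^{-1/2}(1+|t|/R)^{-2}$. By Young's inequality for sequences,
$$
\|T_Rg\|_{L^2_tL^\infty_r}\lesssim\Big(\sum_{I\in\mathcal D_R}\|g\|_{L^1(I)}^2\Big)^{1/2}=R^{1/4}\|g\|_{X_R^{1,1}} .
$$

*The triple $(4,2,3)$.* For $I\in\mathcal D_R$, let $I^*$ be the union of the $O(1)$ intervals of $\mathcal D_R$ within distance $C_1R$ of $I$. By Hölder's inequality in $t$ and Lemma 6,
$$
\|T_R(g1_{I^*})\|_{L^2_t(I)L^4_r}\lesssim R^{3/8}\Big(\sum_{J\in\mathcal D_{\sqrt R},\,J\subset I^*}\|g\|_{L^2(J)}^3\Big)^{1/3}.
$$
The $\ell^2$ sum of these terms over $I$ is $O(R^{3/8}\|g\|_{X_R^{2,3}})$.

For $t\in I$, (3.7) bounds $|T_R(g1_{\mathbb R\setminus I^*})|$ by a constant times the convolution of $|g|$ with $|t|^{-2}1_{|t|>C_1R}$. Since $r\in[R/2,8R]$, these terms contribute $O(R^{1/4-1}\|g\|_2)$ in total. This is acceptable, because $\|g\|_2\le R^{1/12}\|g\|_{X_R^{2,3}}$.

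Interpolating the last two triples with weights $\frac15$ and $\frac45$ gives (3.6) for
$$(p,\beta,\gamma)=\Big(5,\frac53,\frac{15}7\Big),$$
where $\beta<2<\gamma$. Interpolating this with $(2,2,2)$ or $(\infty,2,2)$ reaches every $p\in(2,\infty)$ and preserves both strict inequalities. ∎

## 4. Estimates uniform in the Bessel order

For $x>\nu\ge0$ put
$$
Q=x^2-\nu^2,\qquad\theta(x)=Q^{1/2}-\nu\arccos\frac\nu x-\frac\pi4,\qquad E(x)=J_\nu(x)-\sqrt{2/\pi}\;Q^{-1/4}\cos\theta .
$$
Then $\theta'=Q^{1/2}/x$. Part (a) of the next lemma is the classical Liouville–Green approximation [O, Chapter 6]. We include the short proof.

**Lemma 8.** *(a) If $x\ge\max(\nu+\nu^{1/2},\frac14)$, then $|E|+|E'|\lesssim x^2Q^{-7/4}$.*

*(b) If $\nu\ge1$ and $X=\nu+2\nu^{1/2}$, then*
$$\int_0^XxJ_\nu^2\,dx\lesssim\nu^{3/4},\qquad \int_0^Xx(J_\nu')^2\,dx\lesssim\nu^{1/4}.$$

*Proof.* (a) In this range $x^2Q^{-3/2}\lesssim1$ and $x/Q\lesssim1$. Regard $W=Q^{1/4}J_\nu$ as a function of $\theta$. Bessel's equation becomes
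$$
W_{\theta\theta}+(1+\varepsilon)W=0,\qquad\varepsilon=\frac{x^2(x^2+4\nu^2)}{4Q^3},
$$
and
$$
\int_x^\infty\varepsilon\,\theta'\,dx=\frac1{4Q^{1/2}}+\frac{5\nu^2}{12Q^{3/2}}\le x^2Q^{-3/2}.
$$
The function $V=(W-iW_\theta)e^{-i\theta}$ satisfies $|V_\theta|=\varepsilon|W|\le\varepsilon|V|$. By the asymptotics of $J_\nu$ and $J_\nu'$ for fixed $\nu$, it tends to $\sqrt{2/\pi}$ as $x\to\infty$. Gronwall's inequality therefore gives
$$
|W-\sqrt{2/\pi}\cos\theta|+|W_\theta+\sqrt{2/\pi}\sin\theta|\lesssim x^2Q^{-3/2}.
$$
This implies (a). It also gives $|J_\nu|\lesssim Q^{-1/4}$ and $|J_\nu'|\lesssim Q^{1/4}/x$ in the same range.

(b) Bessel's equation gives
$$
\big(x^2(J_\nu')^2+QJ_\nu^2\big)'=2xJ_\nu^2,\qquad(xJ_\nu J_\nu')'=x(J_\nu')^2-\frac Q{x^2}\,xJ_\nu^2 ,
$$
where $Q=x^2-\nu^2$ for all $x>0$. Integrate over $(0,X)$ and use the bounds just obtained at $X$. Since $Q(X)\sim\nu^{3/2}$, the first identity gives the first estimate. Since $Q/x^2\le C\nu^{-1/2}$ on $(0,X)$, the second identity then gives the second estimate. ∎

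From now on $\rho=\rho(\tau)=\tau^{1/a}$ and $\Omega=[4^{-a},4^a]$. Fix a real $b\in C_c^\infty(\operatorname{int}\Omega)$ with $b=1$ on $[2^{-a},2^a]$. For a function $m$ on $(0,\infty)$, define
$$
S[m]g(t,r)=\int e^{it\tau}m(r\rho(\tau))\,b(\tau)\,\hat g(\tau)\,d\tau .
$$
By Plancherel's theorem in $t$,
$$\|S[m]g\|_{L^2_{t,r}}\lesssim\|m\|_2\|g\|_2,\qquad \|\partial_rS[m]g\|_{L^2_{t,r}}\lesssim\|m'\|_2\|g\|_2.$$
The Gagliardo–Nirenberg inequality in $r$ and Hölder's inequality in $t$ then give
$$
\|S[m]g\|_{L^2_tL^p_r}\lesssim\|m\|_2^{1-\sigma_p}\|m'\|_2^{\sigma_p}\|g\|_2 . \tag{4.1}
$$
In the same way, Sobolev's inequality on $[R,4R]$ gives
$$
\|S[m]g\|_{L^2_tL^p_r[R,4R]}\lesssim\|m\|_{H^1[R/4,16R]}\|g\|_2. \tag{4.2}
$$

**Proposition 9.** *Let $2<p<\infty$, and take $\beta,\gamma$ from Proposition 7. There is $c_0=c_0(a)>0$ such that for all $\nu\ge0$ and $R\in\mathcal R$,*
$$
\|S[J_\nu]g\|_{L^2_tL^p_r[R,4R]}\lesssim R^{-\sigma_p/2}\begin{cases}\|g\|_{X_R^{\beta,\gamma}},&\nu\le c_0R,\\[2pt](R/\nu)\,\|g\|_2,&\nu>c_0R.\end{cases}
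$$

*Proof.* We distinguish three cases.

**Case 1: $\nu\le c_0R$.** Write
$$J_\nu=(2\pi)^{-1/2}\sum_\pm Q^{-1/4}e^{\pm i\theta}+E.$$
For $r\in[R,4R]$, each of the two main terms gives a constant multiple of $R^{-1/2}T_Rg$. With $\tilde\nu=\nu/R$, the phase and amplitude are
$$
\phi=\pm\Big(\sqrt{y^2\rho^2-\tilde\nu^2}-\tilde\nu\arccos\frac{\tilde\nu}{y\rho}\Big),\qquad A=\zeta(y)\,b(\tau)\,(y^2\rho^2-\tilde\nu^2)^{-1/4},
$$
where $\zeta\in C_c^\infty((\frac12,8))$ equals $1$ on $[1,4]$. These functions depend smoothly on $\tilde\nu$ near $0$. At $\tilde\nu=0$ we have $\phi=\pm y\rho(\tau)$, and $\rho''\ne0$ because $a\ne1$. So (3.2) holds uniformly if $c_0$ is small, and Proposition 7 bounds the main terms.

By Lemma 8(a), $\|E\|_{H^1[R/4,16R]}\lesssim R^{-1}$. In (4.2) we may replace $\|g\|_2$ by $\|\varphi*g\|_2$, where $\varphi$ is a fixed Schwartz function with $\hat\varphi=1$ on $\Omega$. By Young's and Hölder's inequalities,
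$$
\|\varphi*g\|_2\lesssim\Big(\sum_{n\in\mathbb Z}\|g\|_{L^1[n,n+1]}^2\Big)^{1/2}\le R^{1/4}\|g\|_{X_R^{1,1}}\le R^{3/4}\|g\|_{X_R^{\beta,\gamma}} .
$$
Thus $E$ contributes $O(R^{-1/4}\|g\|_{X_R^{\beta,\gamma}})$. This suffices because $\sigma_p<\frac12$.

**Case 2: $\nu\ge16eR$.** Use the standard facts
$$|J_\nu(x)|\le\frac{(x/2)^\nu}{\Gamma(\nu+1)}\le\Big(\frac{ex}{2\nu}\Big)^\nu,\qquad J_\nu'=\frac\nu xJ_\nu-J_{\nu+1}.$$
They give $\|J_\nu\|_{H^1[R/4,16R]}\lesssim\nu^{3/2}2^{-\nu}\lesssim\nu^{-1}$. Now apply (4.2).

**Case 3: $c_0R<\nu<16eR$.** If $\nu<1$, then $R\lesssim1$ and (4.2) suffices. Let $\nu\ge1$. We need the bound $C\nu^{-\sigma_p/2}\|g\|_2$.

Let $\zeta_1$ be a fixed smooth function of $x/\nu$, supported where $x\sim\nu$ and equal to $1$ on $[R/4,16R]$. Let $\zeta_0$ be a fixed smooth function of $(x-\nu)/\nu^{1/2}$, equal to $1$ for $x\le\nu+\nu^{1/2}$ and to $0$ for $x\ge\nu+2\nu^{1/2}$. Then
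$$\zeta_1J_\nu=m_0+m_1+(2\pi)^{-1/2}(m_++m_-),$$
where
$$
m_0=\zeta_1\zeta_0J_\nu,\qquad m_1=\zeta_1(1-\zeta_0)E,\qquad m_\pm=\zeta_1(1-\zeta_0)Q^{-1/4}e^{\pm i\theta}.
$$
Lemma 8 gives
$$\|m_0\|_2\lesssim\nu^{-1/8},\qquad \|m_0'\|_2\lesssim\nu^{-3/8},\qquad \|m_1\|_{H^1}\lesssim\nu^{-3/8}.$$
By (4.1), $S[m_0]$ has norm $O(\nu^{-1/8-\sigma_p/4})$ and $S[m_1]$ has norm $O(\nu^{-3/8})$. Both are $O(\nu^{-\sigma_p/2})$.

To treat $m_\pm$, set
$$\psi(r,\tau)=\theta(r\rho(\tau)),\qquad v(x)=(1-\nu^2/x^2)^{1/2},\qquad k(x)=(2-a)v(x)^2-1.$$
We have $\partial_r\psi=\rho\,v(r\rho)$, $xv'=(1-v^2)/v$ and $\rho''=(1-a)(\rho')^2/\rho$. With $v$ and $k$ evaluated at $r\rho$, it follows that
$$
\partial_\tau\partial_r\psi=\frac{\rho'}v,\qquad\partial_\tau^2\partial_r\psi=\frac{(\rho')^2}\rho\,\frac k{v^3},\qquad|\partial_\tau^3\partial_r\psi|\lesssim v^{-5}. \tag{4.3}
$$

For $\nu<x\lesssim\nu$ we have $v^2\sim(x-\nu)/\nu$. If $a>1$, then $|k|\sim1$, and we put $Z=\{\nu\}$. If $a<1$, then $|k|\sim|x-x_*|/\nu$ with $x_*=\nu\sqrt{(2-a)/(1-a)}$, and we put $Z=\{\nu,x_*\}$.

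Take a smooth Whitney partition of unity on $(\nu,\infty)\setminus Z$, and keep the cutoffs whose supports meet $\operatorname{supp}m_\pm$. Each is supported in an interval $\mathcal X$ whose length and distance to $Z$ are both comparable to $\delta\nu$. Here $\delta\lesssim1$ is dyadic, and each $\delta$ occurs $O(1)$ times. On $\mathcal X$ the function $k$ has constant sign, and $v\sim\epsilon$, $|k|\sim\kappa$ for numbers $\epsilon,\kappa$ satisfying
$$
\delta\sim\epsilon^2\kappa,\qquad\nu^{-1/4}\lesssim\epsilon\lesssim1,\qquad\kappa\lesssim1 .
$$
The corresponding piece of $m_\pm$ has the form
$$m_{\mathcal X}=(\nu\epsilon)^{-1/2}Ge^{\pm i\theta},\qquad \operatorname{supp}G\subset\mathcal X,\qquad |G^{(j)}|\lesssim(\delta\nu)^{-j}.$$
By Plancherel's theorem,
$$
\|S[m_{\mathcal X}]\|^2_{L^2\to L^2_{t,r}}\lesssim\delta/\epsilon\lesssim\delta^{1/2}. \tag{4.4}
$$

The kernel of $S[m_{\mathcal X}]S[m_{\mathcal X}]^*$ is $2\pi(\nu\epsilon)^{-1}$ times an integral of the form in Lemma 5, with
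$$
\Phi=\pm\big(\psi(r,\cdot)-\psi(r',\cdot)\big),\qquad B=G(r\rho)\overline{G(r'\rho)}\,b^2 .
$$
The set of $\tau\in\Omega$ with $r\rho,r'\rho\in\mathcal X$ is an interval of length $O(\delta)$. It is empty unless $|r-r'|\lesssim\delta\nu$. For $\tau$ in this interval, $r''\rho\in\mathcal X$ for every $r''$ between $r$ and $r'$. Integrate (4.3) from $r'$ to $r$ and use $\delta\lesssim\epsilon^2$. This verifies the hypotheses of Lemma 5 with
$$
L=|r-r'|/\epsilon,\qquad L_0\sim\delta\nu/\epsilon,\qquad\mu=\kappa/\epsilon^2 .
$$
Since $L_0/\mu\sim\epsilon^3\nu$, (3.1) yields
$$
\|S[m_{\mathcal X}]\|^2_{L^2\to L^2_tL^\infty_r}\lesssim(\nu\epsilon)^{-1}\big(1+\epsilon^{3/2}\nu^{1/2}\big)\lesssim\nu^{-1/2}. \tag{4.5}
$$
By (4.4), (4.5) and Hölder's inequality,
$$\|S[m_{\mathcal X}]\|_{L^2\to L^2_tL^p_r}\lesssim\delta^{1/(2p)}\nu^{-\sigma_p/2}.$$
The pieces $S[m_{\mathcal X}]g$ sum pointwise to $S[m_\pm]g$, by dominated convergence. Their bounds are summable because $p<\infty$. ∎

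## 5. Proof of Theorem 2

Let $(Y_n)$ be an orthonormal basis of spherical harmonics. Let $k_n$ be the degree of $Y_n$, and put $\nu_n=k_n+\frac{d-2}2$. By density and Fatou's lemma it suffices to treat finitely many $n$, with constants independent of their number. For $\mathbf g=(g_n)$ define
$$
U\mathbf g(t,r\omega)=r^{-\frac{d-2}2}\sum_nY_n(\omega)\,S[J_{\nu_n}]g_n(t,r).
$$

Let $\hat F(\rho\omega)=\sum_nh_n(\rho)Y_n(\omega)$. By the formula for the Fourier transform of spherical harmonics [SW, Chapter IV], $e^{itD^a}F=U\mathbf g$ whenever
$$
b(\tau)\hat g_n(\tau)=(2\pi)^{-d/2}i^{k_n}\rho^{d/2}\rho'\,h_n(\rho),\qquad\rho=\rho(\tau).
$$
This has two consequences. First, $e^{itD^a}P_0f=U\mathbf g$ for some $\mathbf g$ with $\sum_n\|g_n\|_2^2\lesssim\|f\|_2^2$. Second, every $U\mathbf g$ equals $e^{itD^a}F$ for some $F$ with $\operatorname{supp}\hat F\subset\{\frac14\le|\xi|\le4\}$ and $\|F\|_2^2\lesssim\sum_n\|g_n\|_2^2$.

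Define
$$
\|\mathbf g\|_{R;\beta,\gamma,\vartheta}^2=\sum_{\nu_n\le c_0R}\|g_n\|_{X_R^{\beta,\gamma}}^2+\sum_{\nu_n>c_0R}(R/\nu_n)^{2\vartheta}\|g_n\|_2^2 .
$$
If $\beta<2<\gamma$ and $\vartheta>0$, then Lemma 4 and a geometric series give
$$\sum_{R\in\mathcal R}\|\mathbf g\|_{R;\beta,\gamma,\vartheta}^2\lesssim\sum_n\|g_n\|_2^2.$$
It therefore suffices to prove, for some such $\beta,\gamma,\vartheta$,
$$
\|\mathbf 1_RU\mathbf g\|_{L^2_t\mathcal L^p_rL^s_\omega}\lesssim R^{-\alpha(p,s)}\|\mathbf g\|_{R;\beta,\gamma,\vartheta}. \tag{5.1}
$$

**The case $s=2$.** By orthogonality and Minkowski's inequality, the left side of (5.1) is
$$
\lesssim R^{\frac{d-1}p-\frac{d-2}2}\Big(\sum_n\|S[J_{\nu_n}]g_n\|_{L^2_tL^p_r[R,4R]}^2\Big)^{1/2}.
$$
Since $\frac{d-1}p-\frac{d-2}2-\frac{\sigma_p}2=-\alpha(p,2)$, Proposition 9 gives (5.1) with $\vartheta=1$.

**The case $2<s<p$, $d\sigma_p<1$.** Let $\tilde\chi\in C_c^\infty((0,\infty))$ be real and equal to $1$ on $[\frac14,4]$. The Hessian of $|\xi|^a$ is nondegenerate, so the convolution kernel of $e^{itD^a}\tilde\chi(D)^2$ is $O(|t|^{-d/2})$ by stationary phase. When $|x|\le8R$ and $|t|\ge CR$, it is $O_N(|t|^{-N})$ for every $N$, by integration by parts. Interpolating with the $L^2$ bound, we get
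$$
\|\mathbf 1_Re^{itD^a}\tilde\chi(D)^2\mathbf 1_R\|_{L^{p'}\to L^p}\lesssim|t|^{-d\sigma_p}1_{|t|\le CR}+|t|^{-2}1_{|t|>CR}.
$$
The right side has integral $O(R^{1-d\sigma_p})=O(R^{-2\alpha(p,p)})$. By the $TT^*$ argument, (5.1) holds for $s=p$ with $(\beta,\gamma,\vartheta)=(2,2,0)$.

Interpolate this with the case $s=2$, treating the modes $\nu_n\le c_0R$ and $\nu_n>c_0R$ separately. Since $\alpha(p,s)$ is affine in $1/s$, we obtain (5.1) for $2<s<p$. The case $s=2$ has positive weight in this interpolation, so the resulting exponents satisfy $\beta<2<\gamma$ and $\vartheta>0$. ∎

## 6. Proofs of Theorem 1 and Corollary 3

Write $u=e^{itD^a}P_0f$.

### Sufficiency of (1.3)

**Step 1: $q=2$, $s<p$, and equality in the second condition.** Here $\alpha(p,s)=0$. Also $d\sigma_p<1$, so $2<p<\infty$.

For each $x$ and each multi-index $j$, polar coordinates in frequency, Plancherel's theorem in $t$ and the Cauchy–Schwarz inequality on the sphere give $\|\partial_x^ju(\cdot,x)\|_{L^2_t}\lesssim_j\|f\|_2$. Sobolev's inequality on the unit ball then gives $\|u\|_{L^2_tL^\infty(|x|<1)}\lesssim\|f\|_2$. Since $\ell^2\subset\ell^p$, Theorem 2 yields
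$$
\|u\|_{L^2_t\mathcal L^p_rL^s_\omega}^2\lesssim\|f\|_2^2+\sum_{R\in\mathcal R}\|\mathbf 1_Ru\|_{L^2_t\mathcal L^p_rL^s_\omega}^2\lesssim\|f\|_2^2 .
$$
Taking $s=2$ gives the endpoint $(2,p_*)$.

**Step 2: $q>2$, $s<p$, and equality.** Here $0<d\sigma_p<2/q$. We can therefore define $2\le\tilde s<\tilde p<\infty$ by $\sigma_{\tilde p}=\frac q2\sigma_p$ and $\sigma_{\tilde s}=\frac q2\sigma_s$. Step 1 applies to $(2,\tilde p,\tilde s)$. Interpolating with the energy estimate $(\infty,2,2)$ gives (1.1).

**Step 3: the remaining cases.** With Haar measure on $SO(d)$,
$$
\|F\|_{\mathcal L^p_rL^s_\omega}=c\,\big\|\,\|F(Ox)\|_{L^s_O(SO(d))}\big\|_{L^p_x(\mathbb R^d)}. \tag{6.1}
$$
We have $u(t)=\varphi*u(t)$ for a radial Schwartz function $\varphi$, and this convolution commutes with rotations. By (6.1), Minkowski's inequality and Young's inequality,
$$\|u(t)\|_{\mathcal L^p_rL^s_\omega}\lesssim\|u(t)\|_{\mathcal L^{p_0}_rL^s_\omega}\qquad(2\le p_0\le p).$$
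Given exponents satisfying (1.3), decrease $p$ until either $p=s$ or the second condition becomes an equality. If the new $p$ equals $s$, the classical Strichartz estimate applies, because (1.3) excludes $(d,q,s)=(2,2,\infty)$. Otherwise Step 1 or Step 2 applies.

### Necessity of (1.3)

These examples are standard, and we include them for completeness. The indicator of a ball of radius $\ell$, centred at distance $N\gg\ell$ from the origin, has $\mathcal L^p_rL^s_\omega$ norm comparable to
$$(N^{d-1}\ell)^{1/p}(\ell/N)^{(d-1)/s}.$$
Translating a fixed nonzero solution to distance $N\to\infty$ therefore forces $s\le p$.

The second condition comes from the Knapp example, as in [G]. Let $\hat f$ be a nonnegative bump of height $1$ on $B(e_1,\delta)$. Then $|u|\gtrsim\delta^d$ for $|t|\le c\delta^{-2}$ and $|x+ate_1|\le c\delta^{-1}$. Using the times $|t|\sim c\delta^{-2}$, we see that (1.1) implies
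$$\delta^{\,d-\frac2q-\frac{2d-1}p+\frac{d-1}s}\lesssim\delta^{d/2}.$$
Letting $\delta\to0$ gives the condition.

The last exclusion follows from Montgomery-Smith's Brownian motion argument [M]. Suppose that $d=2$ and $\|u\|_{L^2_tL^\infty_x}\lesssim\|f\|_2$. By duality, every continuous path $X(t)$ satisfies
$$
\int\chi(|\xi|)^2\,\frac1T\Big|\int_0^Te^{it(|\xi|^a-1)+iX(t)\cdot(\xi-e_1)}dt\Big|^2d\xi\lesssim1 .
$$
Take $X(t)=B_t-ate_1$, where $B_t$ is planar Brownian motion. Put $z=\xi-e_1$ and $h=|\xi|^a-1-az_1=O(|z|^2)$. Take expectations and let $T\to\infty$. Fatou's lemma gives
$$
\int\chi(|\xi|)^2\frac{|z|^2}{h^2+|z|^4/4}\,d\xi<\infty .
$$
This is false, because the integrand is $\gtrsim|z|^{-2}$ near $z=0$. Theorem 1 is proved. ∎

### Proof of Corollary 3

(i) Let $\tilde P_k=P_{k-1}+P_k+P_{k+1}$. For $2\le s\le p<\infty$,
$$
\Big\|\sum_k\tilde P_kF_k\Big\|_{\mathcal L^p_rL^s_\omega}\lesssim\Big(\sum_k\|F_k\|_{\mathcal L^p_rL^s_\omega}^2\Big)^{1/2}.
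$$
For $s=p$ this follows from the Littlewood–Paley inequality. For $s=2$ it follows from the Hilbert-valued Littlewood–Paley inequality and (6.1). Interpolation gives the other values of $s$.

Take $F_k=e^{itD^a}P_kf$. By Theorem 1 and scaling,
$$\|F_k\|_{L^q_t\mathcal L^p_rL^s_\omega}\lesssim2^{k(d\sigma_p-a/q)}\|\tilde P_kf\|_2.$$
Since $q\ge2$, Minkowski's inequality gives (i).

(ii) The hypotheses imply $2<p<\infty$. Define $s\in[2,p)$ by $(d-1)\sigma_s=(2d-1)\sigma_p-2/q$. Then $(d-1)(\frac1s-\frac1p)=\frac2q-d\sigma_p$, so Sobolev's inequality on the sphere gives
$$\|h\|_{L^p_\omega}\lesssim\|\Lambda_\omega^{2/q-d\sigma_p}h\|_{L^s_\omega}.$$
Since $\Lambda_\omega$ commutes with $e^{itD^a}$, (ii) follows from (i). ∎
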